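\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Halton and digital sequences in curved sets]{Discrepancy bounds for Halton and digital sequences in curved sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

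\begin{abstract}
The sequences of Halton, Sobol', Faure and Niederreiter are very evenly distributed with respect to boxes in $[0,1)^s$. For balls and other curved sets their known discrepancy exponent is only $1/s$, and it comes from covering the boundary by cubes. We improve this exponent in every dimension $s\ge2$ for convex bodies of positive curvature. For bodies with $C^m$ boundary we obtain the exponent $(m-o(1))/s$ as $s\to\infty$, which is asymptotically the best that any point set can achieve. In the plane, and for caps on the two-dimensional sphere, it follows that these deterministic sequences beat random points by a power of $N$. The proofs compare the addition of real numbers with the addition of digit strings, by means of $L^1$ norms of Fourier transforms and Gowers norms.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\ge2$ be an integer. Reflecting the expansion $n=\sum_{j\ge0}\eps_j(n)q^j$ at the radix point gives the \emph{van der Corput sequence} $v_q(n)=\sum_{j\ge0}\eps_j(n)q^{-j-1}$. For pairwise coprime bases $q_1,\ldots,q_s$ the points
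\[
\x_n=(v_{q_1}(n),\ldots,v_{q_s}(n))\qquad(n\ge0)
\]
form a \emph{Halton sequence} \cite{Halton}. If one keeps a single prime base and applies a suitable linear map to the digits in each coordinate, one gets the \emph{digital $(t,s)$-sequences}. Those of Sobol', Faure and Niederreiter are the standard examples (see \cite{DP,Nied}). For all these sequences the proportion of the first $N$ points that lie in an axis-parallel box differs from its volume by $O((\log N)^s/N)$.

Much less is known for other sets, although they occur whenever one integrates a discontinuous function. The usual method is to fill the set with boxes and to estimate trivially the small boxes that meet its boundary. Our starting point is the paper of Thuswaldner \cite{Thus} on $\boldsymbol\beta$-adic Halton sequences. There such a covering is applied to products of Rauzy fractals, and it is the step that determines the final exponent. The same loss is already present in the most basic case, that of a classical Halton sequence and a ball. For convex sets, covering gives an error of order $N^{-1/s}$ up to a logarithm (see \cite[Chapter~2]{KN} and Larcher \cite{Larcher}). To our knowledge, no better exponent has been proved for Halton or digital sequences in any dimension $s\ge2$, even for balls. In particular, they were not known to do better than random points for discs in the plane.

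Dick \cite{Dick} asked how well digital nets are distributed with respect to smooth convex sets. Aistleitner, Brauchart and Dick \cite{ABD} mapped them to the sphere and proved the bound $O(N^{-1/2})$ for caps, which is the order for random points; their computations point to a smaller order. The corresponding problem for Fibonacci lattices is discussed in the recent paper \cite{BG}. Better rates are available in two other situations. For randomly scrambled nets and a fixed set, He and Wang \cite{HW} bound the mean square error. For lattices and typical Kronecker sequences, Fourier series give the exponent $2/(s+1)$ (see Hlawka \cite{Hlawka} and Harman \cite{Harman}). The second approach depends on the additive structure of the points in $\R^s/\Z^s$, which our sequences lack.

We need some notation. For a sequence $(\x_n)$ in $[0,1)^s$ and a function $f$ put
\[
\Delta_N(f)=\sum_{n=0}^{N-1}f(\x_n)-N\int_{[0,1)^s}f(\x)\,d\x,
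\]
and write $\Delta_N(\Omega)=\Delta_N(\mathbf 1_\Omega)$ for a set $\Omega$. The \emph{discrepancy} with respect to a family $\K$ of sets is
\[
D_N(\K)=\frac1N\sup_{\Omega\in\K}|\Delta_N(\Omega)|.
\]
Let $\K_m$ be the family of convex bodies with $C^m$ boundary and positive curvature, subject to uniform bounds (Definition~\ref{def:K}). A classical argument shows that $D_N(\K_m)\gg N^{-m/(s+m-1)}$ for every sequence. For $m=2$ this is the exponent in Schmidt's lower bound for convex sets \cite{Schmidt}.

The purpose of this paper is to go beyond the covering bound, and to come close to this lower bound in high dimensions. In Theorem~\ref{thm:main} we prove, for Halton and digital sequences,
\[
D_N(\K_2)\ll N^{-\frac2{s+1+\Lambda}}(\log N)^{s+1}\quad(s\ge2),
\qquad
D_N(\K_m)\ll N^{-\frac{m-\eps}s}\quad\big(s\ge C(m,\eps)\log\max_iq_i\big).
\]
Here $\Lambda<s/2$ is an explicit function of the bases, so the first exponent always exceeds $1/s$. The second bound says that the standard sequences, without modification or randomization, have the asymptotically optimal exponent for each degree of smoothness. Corollary~\ref{cor:sphere} gives the bound $O(N^{-1/2-c})$ for spherical caps.

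Several tools come from the study of the sum of digits function. The $L^1$ estimate in Lemma~\ref{lem:L1} is a version of those of Fouvry and Mauduit \cite{FM} and Mauduit and Rivat \cite{MR}, and its exponents are the ones in \cite{MR}. Replacing a curve by its tangents and averaging over the slope is familiar from Piatetski-Shapiro sequences. Spiegelhofer \cite{Spieg} uses that idea, and he also removes digits by repeated differencing until a Gowers norm remains. Gowers norms of digital functions were estimated in \cite{Kon,VW}. All estimates for digital functions that we need are proved below.

\section{Preliminaries}

Throughout, $s\ge2$, $N\ge2$, $\N=\{0,1,\ldots\}$ and $e(x)=\exp(2\pi ix)$. We write $|E|$ for Lebesgue measure. Implied constants may depend on the sequence (hence on $s$ and the bases) and on the parameters $m,A,\eps$, but never on $N$ or on the individual test set.

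Let $q$ be prime and let $C_1,\ldots,C_s$ be infinite matrices over $\mathbb F_q$ with finitely many nonzero entries in each column. Define $\x_n$ by letting the digit vector of its $i$-th coordinate be $C_i(\eps_0(n),\eps_1(n),\ldots)^\top$. This is a \emph{digital $(t,s)$-sequence} if, for all $j_1,\ldots,j_s\in\N$, the first $j_i$ rows of the matrices $C_i$, cut off after $t+j_1+\cdots+j_s$ columns, are together linearly independent. In this case we put $q_1=\cdots=q_s=q$. By a \emph{linear sequence} we mean a Halton sequence or a digital $(t,s)$-sequence.

For $\bj\in\N^s$ let
\[
G_\bj=\prod_{i=1}^s\{0,\ldots,q_i-1\}^{j_i},\qquad Q_\bj=\prod_{i=1}^sq_i^{j_i},
\]
and let $\pi_\bj:[0,1)^s\to G_\bj$ record the first $j_i$ digits of the $i$-th coordinate. We make each factor $\{0,\ldots,q-1\}^j$ a group. In the Halton case we add with carries, that is, we identify $(z_1,\ldots,z_j)$ with $\sum_l z_lq^{l-1}\in\Z/q^j\Z$. In the digital case we add digitwise modulo $q$. Accordingly, $\oplus$ denotes ordinary or digitwise addition on $\N$. In both cases
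\begin{equation}\label{eq:hom}
\pi_\bj(\x_{n\oplus h})=\pi_\bj(\x_n)+\pi_\bj(\x_h).
\end{equation}
For either group law, a character of $\{0,\ldots,q-1\}^j$ has the form $z\mapsto e(\sum_l\theta_lz_l)$. If $l$ is the last index with $\theta_l\notin\Z$, then $q\theta_l\in\Z$.

\begin{lemma}\label{lem:linear}
A linear sequence has the following properties.
\begin{enumerate}
\item[(i)] $\Delta_N(B)\ll(\log N)^s$ for every axis-parallel box $B$.
\item[(ii)] The sums $S(\chi)=\sum_{n<N}\chi(\pi_\bj(\x_n))$ attached to the characters of $G_\bj$ satisfy
\[
\sum_{\chi\ne1}|S(\chi)|\ll Q_\bj\log(2Q_\bj).
\]
\item[(iii)] Every element of $G_\bj$ equals $\pi_\bj(\x_h)$ for some $h\ll Q_\bj$.
\item[(iv)] If $|f|\le1$, then $\sum_{n<N}f(n\oplus h)=\sum_{n<N}f(n)+O(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is the classical discrepancy bound \cite[Chapters~3 and~4]{Nied}. In the Halton case, $n\mapsto\pi_\bj(\x_n)$ induces an isomorphism $\Z/Q_\bj\Z\to G_\bj$. This gives (iii), and (ii) follows by summing geometric series. Item (iv) is clear.

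In the digital case, the image of $[0,q^M)$ in $G_\bj$ is a subgroup of order at least $\min(Q_\bj,q^{M-t})$. This gives (iii). Split $[0,N)$ into intervals $[kq^M,(k+1)q^M)$, using fewer than $q$ for each $M$. The sum over such an interval vanishes unless $\chi$ is trivial on that subgroup. So the interval contributes at most $q^tQ_\bj$ to (ii), and nothing if $q^{M-t}\ge Q_\bj$. Finally, $n\mapsto n\oplus h$ permutes each of these intervals when $q^M>h$, which gives (iv).
\end{proof}

Next we specify the test sets.

\begin{definition}\label{def:K}
Let $m\ge2$ be an integer and $A\ge16$. The family $\K_m=\K_m(A)$ consists of the sets $\Omega=\{F\le0\}$, where $F\in C^m(\R^s)$ satisfies
\[
\operatorname{Hess}F\ge A^{-1}I,\qquad|\partial^\alpha F|\le A\quad(2\le|\alpha|\le m),\qquad-A\le\min F\le-A^{-1}.
\]
\end{definition}

These sets need not lie in the unit cube. The family contains all balls with radius between $A^{-1/2}$ and $A^{1/2}$. Any convex body with $C^m$ boundary and positive Gaussian curvature belongs to $\K_m(A)$ for some $A$, together with all congruent copies. Indeed, one may take $F=g^2-1$, where $g$ is its gauge function with respect to an interior point, and smooth $F$ near that point.

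\begin{lemma}\label{lem:geom}
Suppose that $\Omega=\{F\le0\}\in\K_2$ meets $[0,1]^s$, and let $\nu$ be its outer unit normal.
\begin{enumerate}
\item[(i)] $|\nabla F(\x)-\nabla F(\y)|\asymp|\x-\y|$, and $F,\nabla F\ll1$ on $[0,1]^s$.
\item[(ii)] $|\{\x\in[0,1]^s:F(\x)\in I\}|\ll|I|$ for every interval $I$.
\item[(iii)] For $\x,\y\in\partial\Omega$ we have $|\nabla F(\x)|\asymp1$ and $|\nu(\x)-\nu(\y)|\gg|\x-\y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the bounds on the Hessian. If $\x^*$ is the minimum point, then $F(\x)-F(\x^*)\asymp|\x-\x^*|^2$. Hence $|\x-\x^*|\asymp1$ on $\partial\Omega$, and $|\x^*|\ll1$. This proves (i) and the first part of (iii). In polar coordinates about $\x^*$ we have $\partial_\rho F\gg\rho\gg\rho^{s-1}$ for $\rho\ll1$, which gives (ii). For $\x,\y\in\partial\Omega$, Taylor's formula yields $\nu(\x)\cdot(\x-\y)\gg|\x-\y|^2$. Adding the same inequality with $\x$ and $\y$ interchanged completes the proof.
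\end{proof}

We close this section with two standard analytic tools. The first is a form of the Erd\H os--Tur\'an inequality.

\begin{lemma}\label{lem:ET}
Let $B\subset[0,1)^s$ be a box, let $H\ge1$, and let $\vartheta$ be a measurable function on $B$ with values in an interval of length $1/2$. Suppose that $|\{\x\in B:\vartheta(\x)\in I\}|\le\omega$ for all intervals $I$ of length $1/H$. Then, for all $c\in\R$,
\[
\Delta_N(\{\x\in B:\vartheta(\x)\le c\})\ll N\omega+\sum_{0\le h\le H}\frac{|\Delta_N(\mathbf 1_Be(h\vartheta))|}{h+1}.
\]
\end{lemma}

\begin{proof}
The condition $\vartheta\le c$ says that $\vartheta$ lies in an arc $J\subset\R/\Z$, with endpoints $a,b$, say. By Vaaler \cite{Vaaler} there are real trigonometric polynomials $p_-\le\mathbf 1_J\le p_+$ of degree at most $H$, with coefficients $O(1/(|h|+1))$, such that
\[
p_+(x)-p_-(x)\ll(1+H\|x-a\|)^{-2}+(1+H\|x-b\|)^{-2}.
\]
Thus $\int_B(p_+-p_-)\circ\vartheta\ll\omega$, and it remains to expand $\Delta_N(\mathbf 1_B\,p_\pm\circ\vartheta)$.
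\end{proof}

For a continuous function $f$ on $\R^d$ and $k\in\Z^d$, let $f^*(k)$ be the maximum of $|f|$ on $k+[0,1]^d$.

\begin{lemma}\label{lem:sample}
Let $f$ be a trigonometric polynomial on $\R$ with period $p$ and frequencies in $[-C,C]$. If $I$ is a set of at most $W$ consecutive integers, then
\[
\sum_{k\in I}f^*(k)\ll_C\frac{W+p}p\int_0^p|f(\xi)|\,d\xi.
\]
\end{lemma}

\begin{proof}
Use $f^*(k)\le\int_k^{k+1}(|f|+|f'|)$ and Bernstein's inequality $\int_0^p|f'|\le2\pi C\int_0^p|f|$.
\end{proof}

\section{Exponentials and digit groups}

In this section we show in two ways that, for most frequencies $\xi$, the function $e(\xi x)$ has little structure as a function of the digits of $x$. First we compare it with characters. Put $E_q(x)=q^{-1}\sum_{a=0}^{q-1}e(ax)$ and $\Psi_q=\max_x\sum_{a=0}^{q-1}|E_q(x+a/q)|$, and define
\begin{equation}\label{eq:lambda}
\lambda(2)=\frac{\log(2+\sqrt2)}{4\log2},\qquad\lambda(q)=\frac{\log\Psi_q}{\log q}\quad(q\ge3).
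\end{equation}
The squares of the $q$ terms in $\Psi_q$ add up to $1$. Since $|E_q(x)|=|\sin\pi qx|/|q\sin\pi x|$, these terms cannot all be equal if $q\ge3$. Hence $0<\lambda(q)<1/2$ for all $q$. The bound $|E_q(x)|\le\min(1,1/(2q\|x\|))$ gives $\Psi_q\le3+\log q$, so $\lambda(q)\to0$ as $q\to\infty$.

\begin{lemma}\label{lem:L1}
Let $j\in\N$ and let $\theta_1,\theta_2,\ldots$ be real numbers with $\theta_l\in\Z$ for $l>j$. If $j\ge1$, assume that $\theta_j\notin\Z$ and $q\theta_j\in\Z$. Then $w(\xi)=\prod_{l\ge1}E_q(\xi q^{-l}-\theta_l)$ satisfies
\[
\sum_{|k|\le H}w^*(k)\ll_qH^{1+\lambda(q)}q^{-j}\qquad(H\ge1).
\]
\end{lemma}

\begin{proof}
Let $f_J$ be the product of the first $J$ factors. It has period $q^J$ and frequencies in $[0,1]$. Put $I_J=\int_0^{q^J}|f_J|$. Summing the last factor over the points $\xi+aq^{J-1}$ gives $I_J\le\Psi_qI_{J-1}$. For $q=2$ we sum the last two factors over the points $\xi+a2^{J-2}$ instead. Grouping even and odd $a$ and using the Cauchy--Schwarz inequality, we get
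\[
\sum_{a=0}^3\big|\cos\pi(x+\tfrac a2)\cos\pi(y+\tfrac a4)\big|\le\big(2+|\sin2\pi y|+|\cos2\pi y|\big)^{1/2}\le(2+\sqrt2)^{1/2}.
\]
Thus $I_J\ll q^{\lambda(q)J}$ in all cases. Choose $J$ with $H\le q^J<qH$. By Lemma~\ref{lem:sample} we have $\sum_{|k|\le H}f_J^*(k)\ll H^{\lambda(q)}$, which suffices if $j\le J$. If $j>J$ we also use the factor with $l=j$. It is $O(Hq^{-j})$ for $|\xi|\le H+1$, because $E_q(-\theta_j)=0$.
\end{proof}

The second estimate concerns the \emph{Gowers norm} $\|\cdot\|_{U^r}$, $r\ge2$, on a finite abelian group $G$. For a real function $f$ on $G$ it is given by
\[
\|e(f)\|_{U^r}^{2^r}=\E_{z,h_1,\ldots,h_r\in G}\;e\Big(\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}f(z+\omega_1h_1+\cdots+\omega_rh_r)\Big),
\]
where $\E$ denotes the average. It is multiplicative for tensor products. Suppose that $\beta_1,\ldots,\beta_r$ are functions on $G^r$ of modulus at most $1$, and that $\beta_\rho$ does not depend on $h_\rho$. Then $r$ applications of the Cauchy--Schwarz inequality give the well-known bound (see \cite[Appendix~B]{GT})
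\begin{equation}\label{eq:CS}
\Big|\E_{h_1,\ldots,h_r\in G}\;e\big(f(z+h_1+\cdots+h_r)\big)\prod_{\rho=1}^r\beta_\rho(h_1,\ldots,h_r)\Big|\le\|e(f)\|_{U^r}\qquad(z\in G).
\end{equation}
It is important that the constant $c_r$ in the next lemma is independent of the base.

\begin{lemma}\label{lem:gowers}
For each $r\ge2$ there is $c_r>0$ with the following property. Let $G=\{0,\ldots,q-1\}^j$ carry either group law, and put $\varphi(z)=\sum_lz_lq^{-l}$ and $U(\xi)=\|e(\xi\varphi)\|_{U^r}$. If $1\le W\le q^j$ and $I$ is a set of at most $W$ consecutive integers, then
\[
\sum_{k\in I}U^*(k)\ll_{q,r}W^{1-c_r/\log q}.
\]
\end{lemma}

\begin{proof}
We have $U(\xi)^{2^r}=\E\,e(\xi Z)$ with $Z=\sum_\omega(-1)^{|\omega|}\varphi(z+\omega\cdot h)$. Write the digits of $z,h_1,\ldots,h_r$ as the rows of an array. In forming $z+\omega\cdot h$, carries (if there are any) move to the right and never exceed $r$.

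We claim that there are $L\ll_r1$, a number $\delta\ne0$, and two disjoint sets $X_0,X_1$ of $(r+1)\times L$ digit arrays with a bijection $X_0\to X_1$, all independent of $j$, such that:
\begin{itemize}
\item each of $X_0,X_1$ contains a proportion $\gamma\gg_r1$ of all such arrays;
\item replacing an element of $X_0$ in the columns $l+1,\ldots,l+L$ by its image adds $\delta q^{-l}$ to $Z$, whatever the other digits are.
\end{itemize}

Suppose first that $q\ge4(r+1)^2$. Choose a set $S_0$ of columns with all entries below $q/(2r+2)$, and a set $S_1$ of columns with all entries in $(q/(r+1),q/r)$, both of the same cardinality $\gg_rq^{r+1}$. Let $L=3$ and $X_\iota=S_0\times S_\iota\times S_0$, and let the bijection change only the middle column. The first column absorbs any incoming carry. A middle column from $S_0$ never overflows. One from $S_1$ overflows exactly for $\omega=(1,\ldots,1)$, and then its sum is less than $2q$. In the Halton case this sends a carry $1$ to the third column, which absorbs it. Affine functions of $\omega$ have alternating sum zero, since $r\ge2$. The claim therefore holds with $\delta=(-1)^{r+1}(q^{-1}-q^{-3})$ in the Halton case and $\delta=(-1)^{r+1}q^{-1}$ in the digital case.

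For the finitely many remaining bases it is enough to find sets $X_0,X_1$ with one element each. Put $\psi(n)=v_q(n)$ in the Halton case and $\psi(n)=\{n/q\}$ in the digital case. As $\psi$ is bounded and not constant, it is not a polynomial. So there is $n_0\in\N$ with
\[
\delta'=\sum_{a=0}^r(-1)^a\binom ra\psi(n_0+a)\ne0.
\]
Choose $L'$ with $q^{L'}>n_0+r$ and put $L=2L'$. Let $X_0$ consist of the zero array. The array in $X_1$ has $L'$ zero columns, followed by the digits of $\psi(n_0)$ in the first row and those of $1/q$ in the other rows. The zero columns absorb any incoming carry. In the last $L'$ columns the sum $z+\omega\cdot h$ shows the digits of $\psi(n_0+|\omega|)$, and no carry leaves them. This proves the claim with $\delta=\delta'q^{-L'}$.

Now let $V=\lfloor\log W/(L\log q)\rfloor$ and split the first $VL$ columns into $V$ groups of $L$. Each group lies in $X_0\cup X_1$ with probability $2\gamma$, independently of the others. Averaging first over the replacements in those groups that do, we obtain
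\[
U(\xi)^{2^r}\le\prod_{v=0}^{V-1}\big(1-2\gamma+2\gamma|\cos(\pi\delta q^{-vL}\xi)|\big)\le\prod_{v=0}^{V-1}\big(1-\gamma\sin^2(\pi\delta q^{-vL}\xi)\big).
\]
The last product is a nonnegative trigonometric polynomial with frequencies in $[-2|\delta|,2|\delta|]$ and period $q^{VL}/|\delta|\ll_{q,r}W$. Its mean is $(1-\gamma/2)^V$, because no nontrivial combination of the numbers $q^{-vL}$ with coefficients $0,\pm1$ vanishes. Lemma~\ref{lem:sample} and H\"older's inequality give
$\sum_{k\in I}U^*(k)\ll_{q,r}W(1-\gamma/2)^{V/2^r}$.
Since $\gamma\gg_r1$ and $L\ll_r1$, the lemma follows.
\end{proof}

\section{Discrepancy estimates}

Fix a linear sequence and put $\Lambda=\lambda(q_1)+\cdots+\lambda(q_s)$. For real $\ell\ge1$ define $\mathbf a\in\N^s$ by $\ell\le q_i^{a_i}<q_i\ell$. We call the fibres of $\pi_{\mathbf a}$ the \emph{$\ell$-blocks}. They are boxes with sides $\asymp1/\ell$. The first proposition shows that a half-space of typical direction has small discrepancy in every block.

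\begin{proposition}\label{prop:half}
Let $1\le\ell\le N$. Consider a finite family of triples $(B,\nu,c)$, where $B$ is an $\ell$-block, $\nu$ a unit vector and $c\in\R$. Suppose that each ball of radius $1/\ell$ contains $\nu$ for at most $M$ of the triples. Then
\[
\sum_{(B,\nu,c)}\big|\Delta_N(\{\x\in B:\nu\cdot\x\le c\})\big|\ll M\big(N\ell^{-2}+\ell^{s-1+\Lambda}(\log N)^{s+1}\big).
\]
\end{proposition}

\begin{proof}
For $\xi\in\R^s$ put $g_{B,\xi}(\x)=\mathbf 1_B(\x)e(\sum_i\xi_iq_i^{a_i}x_i)$. Define $\mathbf d$ by $N^3\le q_i^{d_i}<q_iN^3$. If $|\xi|\le\ell$, then $g_{B,\xi}$ varies by $O(1/N)$ on each fibre of $\pi_{\mathbf d}$. Replace it by its averages on these fibres and expand in the characters of $G_{\mathbf d}$. This gives
\[
\Delta_N(g_{B,\xi})=\sum_{\chi\ne1}S(\chi)\int g_{B,\xi}\,\overline{\chi\circ\pi_{\mathbf d}}+O(1).
\]
The digits are independent with respect to Lebesgue measure. Hence the integral has modulus $Q_{\mathbf a}^{-1}\prod_i|w_{\chi,i}(\xi_i)|$, where $w_{\chi,i}$ is a function as in Lemma~\ref{lem:L1} that does not depend on $B$. Its parameter $j_i\ge0$ is the least number such that $\chi$ involves only the first $a_i+j_i$ digits of $x_i$. So
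\[
|\Delta_N(g_{B,\xi})|\le\Theta(\xi)+O(1),\qquad\text{where}\quad\Theta(\xi)=Q_{\mathbf a}^{-1}\sum_{\chi\ne1}|S(\chi)|\prod_{i=1}^s|w_{\chi,i}(\xi_i)|.
\]
The characters with a given $\bj$ factor through $G_{\mathbf a+\bj}$, and there are $O((\log N)^s)$ vectors $\bj$. Lemmas~\ref{lem:linear}(ii) and~\ref{lem:L1} therefore give, for $H\ge1$,
\begin{equation}\label{eq:Theta}
\sum_{k\in\Z^s\cap[-H,H]^s}\Theta^*(k)\ll\sum_\bj\frac{Q_{\mathbf a+\bj}\log N}{Q_{\mathbf a}}\cdot\frac{H^{s+\Lambda}}{Q_\bj}\ll H^{s+\Lambda}(\log N)^{s+1}.
\end{equation}

There are $O(M\ell^{s-1})$ triples. To each we apply Lemma~\ref{lem:ET} with $\vartheta(\x)=\ell\,\nu\cdot\x/(2s)$, with $\ell$ in place of $H$, and with $\omega\ll\ell^{-s-1}$. Note that $\mathbf 1_Be(h\vartheta)=g_{B,hD\nu}$, where $D$ is the diagonal matrix with entries $\ell q_i^{-a_i}/(2s)\asymp1$. We use Lemma~\ref{lem:linear}(i) for $h=0$. The sum in the proposition is then
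\[
\ll MN\ell^{-2}+M\ell^{s-1}(\log N)^s+\sum_{(B,\nu,c)}\ \sum_{1\le h\le\ell}\frac{\Theta(hD\nu)}h.
\]
Let $H\le\ell$ be a power of $2$ and consider the terms with $H\le h<2H$. If $hD\nu$ lies in a given unit cube, then $h$ is confined to $O(1)$ values and $\nu$ to a ball of radius $O(1/H)$. This happens for $O(M(\ell/H)^{s-1})$ terms. By \eqref{eq:Theta}, this range of $h$ contributes $O(M\ell^{s-1}H^\Lambda(\log N)^{s+1})$. Summing over $H$ finishes the proof.
\end{proof}

To profit from higher smoothness we replace tangent planes by Taylor polynomials.

\begin{proposition}\label{prop:poly}
Let $m\ge2$ and $0<\eta\le1/4$. There is $C=C(m,\eta)$ such that the following holds for every linear sequence with $s\ge C\log\max_iq_i$. Put $\ell=N^{(1-2\eta)/s}$ and $T=\ell^m$, and let $\{F\le0\}\in\K_m$ meet $[0,1]^s$. On each $\ell$-block $B$ let $P$ be the Taylor polynomial of $F$ of degree $m-1$ at the lower corner $\x_B$ of $B$. Then
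\[
\Delta_N(e(\tau P))\ll_\eta N/T\qquad(0\le\tau\le T).
\]
\end{proposition}

\begin{proof}
Put $W=N^{\eta/s}\le\ell$ and $q=\max_iq_i$. We may assume that $N$ is large. We take $C$ so large that $\eta s\ge2m^2$. Then $T\le N^{m/s}\le N^{\eta/4}$.

Suppose first that $\tau\le\ell W$. After rescaling a block $B$ to the unit cube, the nonconstant coefficients of $\tau P$ are $O(W)$. So the derivatives of $e(\tau P)$ of order at most $s$ are $O(W^s)$. Partial summation in each variable, as in the Koksma--Hlawka inequality, and Lemma~\ref{lem:linear}(i) give $\Delta_N(\mathbf 1_Be(\tau P))\ll W^s(\log N)^s$. The sum over all blocks is $\ll N^{1-\eta}(\log N)^s\ll N/T$.

From now on let $\ell W<\tau\le T$. Keeping all parameters fixed, we prove that
\begin{equation}\label{eq:goal}
\sum_{n<N'}e(\tau P(\x_n))\ll N'/T\qquad\text{for all }N'\ge N.
\end{equation}
This suffices: letting $N'\to\infty$ gives $\int e(\tau P)\ll1/T$, and then we take $N'=N$.

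\smallskip
\emph{Step 1: grouping the variables.} Put
\[
k=\lfloor\eta s/(2m^2)\rfloor,\qquad p=\lceil4m^2/\eta\rceil,\qquad r=p^{m-1}.
\]
Note that $r$ depends only on $m$ and $\eta$. Since $k\ge\eta s/(4m^2)$, we can cover $\{1,\ldots,s\}$ by $p$ sets of at most $k$ elements. For each $(m-1)$-tuple of these sets take their union with $\{1,\ldots,k\}$. This gives sets $J_1,\ldots,J_r$ of at most $mk$ elements. Every monomial of degree less than $m$ has all its variables in one of them.

\smallskip
\emph{Step 2: separating the fine digits.} Define $b_i$ and $d_i$ by
\[
\tau/W\le q_i^{b_i}<q_i\tau/W,\qquad T^2\le q_i^{d_i}<q_iT^2.
\]
Then $a_i\le b_i$ and $q_i^{d_i-b_i}\ge TW/q_i\ge W$. For $\x\in B$ let $\x'\in B$ be obtained by truncating $x_i$ after $b_i$ digits if $i\le k$, and after $d_i$ digits if $i>k$. The digits of $x_1,\ldots,x_k$ in the positions $b_i+1,\ldots,d_i$ form an element
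\[
z(\x)=(z^{(1)},\ldots,z^{(k)})\in G=\prod_{i=1}^k\{0,\ldots,q_i-1\}^{d_i-b_i}.
\]
Put $y_i=\varphi(z^{(i)})$ for $i\le k$, with $\varphi$ as in Lemma~\ref{lem:gowers} for the base $q_i$. Put $u_i=q_i^{a_i}(x_i'-x_{B,i})$ for $i\le s$. All these numbers lie in $[0,1]$. With the standard basis vectors $\mathbf e_i$ we have $\x=\x'+\sum_{i\le k}q_i^{-b_i}y_i\mathbf e_i+O(T^{-2})$. Therefore
\[
\tau P(\x)=\tau P(\x')+\sum_{i\le k}\xi_{B,i}y_i+R_B(\mathbf u,\y)+O(1/T),\qquad\xi_{B,i}=\tau q_i^{-b_i}\partial_iF(\x_B).
\]
The polynomial $R_B$ collects the terms of degree at least two that contain some $y_i$. Its coefficients are $O(\tau\cdot(W/\tau)\cdot\ell^{-1})=O(1)$.

Multiply $e(R_B)$ by a fixed smooth cutoff that equals $1$ on $[0,1]^{s+k}$, and expand it in a Fourier series of period $2$. The coefficients $\gamma_B(\kappa,\kappa')$, where $\kappa\in\Z^k$ belongs to $\y$ and $\kappa'\in\Z^s$ to $\mathbf u$, have a majorant $\gamma(\kappa,\kappa')$ that is independent of $B$ and has sum $O(1)$. The phase $\tau P(\x')+\kappa'\cdot\mathbf u/2$ is a polynomial in $\x'$ of degree less than $m$. Distributing its monomials according to Step~1, we obtain on $B$
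\begin{equation}\label{eq:expand}
e(\tau P(\x))=\sum_{\kappa,\kappa'}\gamma_B(\kappa,\kappa')\prod_{i=1}^ke\big((\xi_{B,i}+\kappa_i/2)\varphi(z^{(i)})\big)\prod_{\rho=1}^r\beta_{B,\kappa',\rho}(\x')+O(1/T).
\end{equation}
Here $\beta_{B,\kappa',\rho}$ has modulus $1$ and depends only on the $x_i'$ with $i\in J_\rho$.

\smallskip
\emph{Step 3: shifting the index.} Fix $\rho$, and put $j_i=d_i$ for $i\in J_\rho$ and $j_i=a_i$ otherwise. Then
\[
Q_\bj\ll\ell^sT^{2mk}\le N^{1-2\eta+2m^2k/s}\le N^{1-\eta}.
\]
By Lemma~\ref{lem:linear}(iii), for each $h\in G$ there is $n_\rho(h)\ll N^{1-\eta}$ such that $z(\x_{n_\rho(h)})=h$ and all other digits recorded by $\pi_\bj(\x_{n_\rho(h)})$ are zero. By \eqref{eq:hom}, passing from $n$ to $n\oplus n_\rho(h)$ adds $h$ to $z(\x_n)$. It changes neither the block $B(n)$ that contains $\x_n$ nor the coordinates of $\x_n'$ with index in $J_\rho$.

In \eqref{eq:goal} replace $n$ by $n\oplus n_1(h_1)\oplus\cdots\oplus n_r(h_r)$ and average over $h_1,\ldots,h_r\in G$. By Lemma~\ref{lem:linear}(iv), this changes the sum by $O(N^{1-\eta})=O(N/T)$. Now fix $n$ and insert \eqref{eq:expand}. The block stays the same, and the fine digits become $z(\x_n)+h_1+\cdots+h_r$. Since $\oplus$ is commutative, the $\rho$-th factor $\beta$ does not depend on $h_\rho$. So \eqref{eq:CS} applies. Writing $U_i$ for the function of Lemma~\ref{lem:gowers} on the $i$-th factor of $G$, we get
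\begin{equation}\label{eq:afterCS}
\sum_{n<N'}e(\tau P(\x_n))\ll\frac{N'}T+\sup_{\kappa\in\Z^k}\ \sum_{n<N'}\prod_{i=1}^kU_i\big(\xi_{B(n),i}+\kappa_i/2\big).
\end{equation}

\smallskip
\emph{Step 4: using the curvature.} By Lemma~\ref{lem:geom}(i), the vectors $W\nabla F(\x_B)$ have length $O(W)$ and mutual distances $\gg W/\ell$. Recall that $W\le\ell$ and $\tau q_i^{-b_i}\asymp W$. Hence $\xi_{B,i}\ll W$, and a unit cube in $\R^k$ contains $(\xi_{B,1},\ldots,\xi_{B,k})$ for only $O(\ell^sW^{-k})$ blocks. By Lemma~\ref{lem:linear}(i), each block contains $O(N'\ell^{-s})$ of the points. Lemma~\ref{lem:gowers}, applied to $O(1)$ intervals in each coordinate, now shows that the last sum in \eqref{eq:afterCS} is
\[
\ll N'W^{-k}\prod_{i=1}^kW^{1-c_r/\log q_i}\le N'W^{-c_rk/\log q}.
\]
This is at most $N'/T$ if $\eta c_rk\ge m\log q$, which holds for $C\ge4m^3/(\eta^2c_r)$. Thus \eqref{eq:goal} is proved.
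\end{proof}

\section{The main result}

The two propositions lead to the two parts of our theorem. Recall that $\lambda(q)<1/2$ was defined in \eqref{eq:lambda}.

\begin{theorem}\label{thm:main}
Let $s\ge2$. Let $(\x_n)$ be the Halton sequence in pairwise coprime bases $q_1,\ldots,q_s$, or a digital $(t,s)$-sequence in a prime base $q_1=\cdots=q_s$.
\begin{enumerate}
\item[(i)] With $\Lambda=\lambda(q_1)+\cdots+\lambda(q_s)$ we have
\[
D_N(\K_2)\ll N^{-\frac2{s+1+\Lambda}}(\log N)^{s+1},\qquad\text{where}\quad\frac2{s+1+\Lambda}>\frac4{3s+2}\ge\frac1s.
\]
\item[(ii)] For each integer $m\ge2$ and each $\eps>0$ there is a constant $C(m,\eps)$, independent of the sequence, such that
\[
D_N(\K_m)\ll N^{-\frac{m-\eps}s}\qquad\text{whenever}\quad s\ge C(m,\eps)\log\max_iq_i.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (ii) holds in all large dimensions for the Halton sequence in the first $s$ primes, for the Sobol' sequences, for the Niederreiter sequences in a fixed prime base, and for the Faure sequence in the least prime base $q\ge s$.

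Regular grids behave differently. On $M^{-1}\Z^s$ all squared distances are multiples of $M^{-2}$, so the discrepancy of this grid for balls is $\gg N^{-2/s}$, where $N=M^s$. By (ii), the sequences above have discrepancy $O(N^{-K/s})$ for balls of a fixed radius, for any given $K$, once $s$ is large.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega=\{F\le0\}$. We may assume that $\Omega$ meets the unit cube.

(i) Put $\ell=N^{1/(s+1+\Lambda)}$. Consider first the $\ell$-blocks whose closure lies in the interior of $\Omega$. By convexity, those in a given column parallel to the last axis form a box. Together they contribute $O(\ell^{s-1}(\log N)^s)$ to $\Delta_N(\Omega)$.

For each other block $B$ that meets $\Omega$, choose $\y_B\in\overline B\cap\partial\Omega$. By Taylor's formula and Lemma~\ref{lem:geom}(iii), there is a constant $C_1$ such that $\Omega\cap B$ lies between the two sets
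\[
B^\pm=\{\x\in B:\nu(\y_B)\cdot(\x-\y_B)\le\pm C_1\ell^{-2}\}.
\]
Hence
\[
|\Delta_N(\Omega\cap B)|\le|\Delta_N(B^-)|+|\Delta_N(B^+)|+O(N\ell^{-s-1}).
\]
Again by Lemma~\ref{lem:geom}(iii), a ball of radius $1/\ell$ contains $\nu(\y_B)$ for $O(1)$ blocks. In particular, there are $O(\ell^{s-1})$ such blocks, and Proposition~\ref{prop:half} applies with $M\ll1$. We get
$\Delta_N(\Omega)\ll N\ell^{-2}+\ell^{s-1+\Lambda}(\log N)^{s+1}$,
which is the assertion.

(ii) We may assume that $\eps\le1$. Take $\eta=\eps/(4m)$ in Proposition~\ref{prop:poly}, so that $T=N^{(m-\eps/2)/s}$. On $[0,1)^s$ we have $|F-P|\le C_2/T$ for a constant $C_2$. Thus $\Omega\cap[0,1)^s$ lies between the sets $\{P\le\pm C_2/T\}$. Lemma~\ref{lem:geom}(ii) gives $|\{P\in I\}|\ll|I|+1/T$ for every interval $I$; in particular, the two sets differ in measure by $O(1/T)$. Choose a constant $C_3\ge1$ with $|P|\le C_3/4$, and apply Lemma~\ref{lem:ET} to both sets with $B=[0,1)^s$, $\vartheta=P/C_3$ and $H=T$. By Proposition~\ref{prop:poly} we obtain $\Delta_N(\Omega)\ll NT^{-1}\log N$, as required.
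\end{proof}

The number $m-\eps$ in (ii) cannot be replaced by $m$, whatever the points are. This follows from the classical bump argument of Bakhvalov \cite{Bakh} and Schmidt \cite{Schmidt}, which we recall for our class of sets.

\begin{lemma}\label{lem:lower}
Every sequence in $[0,1)^s$ satisfies $D_N(\K_m)\gg N^{-m/(s+m-1)}$.
\end{lemma}

\begin{proof}
Let $F_0(\x)=|\x-(\frac12,\ldots,\frac12)|^2-\frac1{16}$ and $\ell=CN^{1/(s+m-1)}$, with $C$ large. Choose $\asymp\ell^{s-1}$ points $\y_j$ on $\{F_0=0\}$ with mutual distances greater than $2/\ell$. Let $\psi\ge0$ be smooth and supported in the unit ball, with $\psi(0)>0$ and with all derivatives of order at most $m$ bounded by $1/s$. Put $\psi_j(\x)=\ell^{-m}\psi(\ell(\x-\y_j))$.

The sets $E_j=\{0<F_0\le\psi_j\}$ are disjoint and have measure $\asymp\ell^{-(s+m-1)}$. So $1\ll N|E_j|\le1/2$ for suitable $C$, and hence $|\Delta_N(E_j)|\gg1$. At least half of the numbers $\Delta_N(E_j)$ have the same sign. Subtract the corresponding $\psi_j$ from $F_0$ to get $F_1$. Both $\{F_0\le0\}$ and $\{F_1\le0\}$ belong to $\K_m$, and their values of $\Delta_N$ differ by $\gg\ell^{s-1}$.
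\end{proof}

We turn to the sphere $\mathbb S^2$ with its normalized area $\sigma$. The \emph{Lambert map} $\Phi$ sends $(x_1,x_2)\in[0,1)^2$ to the point with longitude $2\pi x_1$ and height $z=1-2x_2$. It carries Lebesgue measure to $\sigma$.

\begin{corollary}\label{cor:sphere}
For every two-dimensional linear sequence there is $c>0$ such that, uniformly over all spherical caps $\mathcal C$,
\[
\frac1N\#\{n<N:\Phi(\x_n)\in\mathcal C\}-\sigma(\mathcal C)\ll N^{-1/2-c}.
\]
\end{corollary}

\begin{proof}
By a limiting argument we may take $\mathcal C=\{\mathbf p:\mathbf p\cdot\mathbf p_0>h\}$, where $|h|<1$ and $\mathbf p_0$ has longitude $2\pi\alpha$ and height $z_0\in(-1,1)$. Let $z_1<z_2$ be the extreme heights on $\partial\mathcal C$, and put $D(z)=(z-z_1)(z_2-z)$. Outside the strip $z_1<z<z_2$, the set $\Phi^{-1}(\mathcal C)$ is a union of $O(1)$ possibly degenerate boxes. Inside the strip it is given by $\|x_1-\alpha\|<f(z)$, where
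\[
2\pi f(z)=\arccos\frac{h-z_0z}{\sqrt{(1-z_0^2)(1-z^2)}},\qquad2\pi f'(z)=\frac{z_0-hz}{(1-z^2)\sqrt{D(z)}}.
\]
Write $z_0-hz=\rho(az+b)$ with $0\le\rho\le2$ and $a^2+b^2=1$. Then
\[
2\pi f''=\frac{\rho\,p(z)}{(1-z^2)^2D^{3/2}},\qquad p=a(1-z^2)D+(az+b)\big(2zD-\tfrac12(1-z^2)D'\big).
\]
The coefficient of $z^4$ in $p$ is $-2a$, and for $a=0$ that of $z^3$ is $-3b$. By compactness the largest coefficient of $p$ has modulus $\asymp1$. Let $\eta=N^{-c'}$ with small $c'>0$. Factoring $p$, we see that $|p|\gg\eta^4$ on $[-1,1]$ outside at most four intervals of length $2\eta$.

Put $\ell=N^{1/(3+\Lambda)}$. We can now cut $(z_1,z_2)$ into $O(1)$ intervals $I$ such that, in the interior of each, $f$ is monotone, $\alpha\pm f$ is constant or avoids the integers, and one of the following holds:
\begin{enumerate}
\item[(a)] $|I|\,|f(I)|\ll\eta$;
\item[(b)] the strip $z\in I$ is a union of $\ell$-blocks, and on it $f'\ll\eta^{-2}$ and $\eta^7\ll|f''|\ll\eta^{-5}$.
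\end{enumerate}
Indeed, intervals of length $O(\eta)$ satisfy (a). This covers the exceptional intervals for $p$, the $\eta$-neighbourhoods of $z_1$ and $z_2$, and the pieces removed to align the other intervals with the blocks. On the other intervals $f'\ll\rho\eta^{-2}$ and $\rho\eta^4\ll|f''|\ll\eta^{-5}$. So (a) holds there if $\rho\le\eta^3$, and (b) holds otherwise.

It suffices to bound $\Delta_N$ for the part of the strip $z\in I$ on one side of the arc $x_1=\{\alpha\pm f(z)\}$, with or without the arc. In case (a), inner and outer staircases with $\lceil\sqrt{\eta N}\rceil$ steps give the bound $O(\sqrt{\eta N}(\log N)^2)$. In case (b) we argue as for Theorem~\ref{thm:main}(i). The monotone arc meets $O(\ell)$ blocks, and in each it stays within $O(\eta^{-5}\ell^{-2})$ of a tangent. Its curvature has constant sign and modulus $\gg\eta^{13}$, so Proposition~\ref{prop:half} applies with $M\ll\eta^{-13}$. This gives the bound
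$O(\eta^{-13}N^{(1+\Lambda)/(3+\Lambda)}(\log N)^3)$.
Since $\Lambda<1$, both bounds are $O(N^{1/2-c})$ if $c'$ is small enough.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:sphere} use only items (i) and (ii) of Lemma~\ref{lem:linear}. These hold in the same way for digital $(t,M,s)$-nets with $N=q^M$ points, with constants depending only on $q,t,s$. So both results are true for such nets, which improves the bound of \cite{ABD} for digital nets in prime bases. Here curvature is essential. For even $M$, the net $\{(n2^{-M},v_2(n)):n<2^M\}$ has $\sqrt N$ points on the diagonal, so its discrepancy for half-planes is $\gg N^{-1/2}$.
\end{remark}

\begin{example}
We have $3|E_3(x)|=|1+2\cos2\pi x|$. The three numbers $1+2\cos2\pi(x+a/3)$ add up to $3$, at most one of them is negative, and their least possible value is $-1$. Hence $\Psi_3=5/3$ and $\lambda(3)=0.46497\ldots$, while $\lambda(2)=0.44288\ldots$. For the Halton sequence in the bases $2$ and $3$ we get
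\[
D_N(\K_2)\ll N^{-0.5117}.
\]
For the Sobol' sequences we get $D_N(\K_2)\ll N^{-2/(1.443s+1)}$ in every dimension $s\ge2$.
\end{example}

\section{Final remarks and open questions}

Our exponents are optimal only asymptotically in $s$, and the constant $C(m,\eps)$ given by the proof is very large. The main open question is whether a linear sequence attains the exponent $m/(s+m-1)$ in each fixed dimension. For $m=2$, Theorem~\ref{thm:main}(i) comes arbitrarily close to it when the bases are large, since $\lambda(q)\to0$. Balls and spherical caps form much smaller families than $\K_m$, and for them our bounds are probably far from the truth.

It would also be interesting to know whether the Halton sequence has an exponent larger than $1/s$ for all convex sets. Both of our arguments average over the directions supplied by curvature, and they say nothing about a single half-space.

Finally, we have not treated the $\boldsymbol\beta$-adic Halton sequences of \cite{HIT,Thus} or the hybrid sequences of Drmota \cite{Drmota}. Their admissible digit strings of a given length carry no group law that satisfies \eqref{eq:hom}. The torus rotations of \cite{Thus} are a natural substitute for the groups $G_\bj$, and an analogue of Lemma~\ref{lem:L1} for their eigenfunctions would be a first step towards extending our results to these sequences.

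\end{document}
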